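# Deciding Homeomorphism of Regular Languages of Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular language of infinite words is a subspace of the Cantor space. Wagner classified these languages up to continuous reductions, and Head showed in 1986 that homeomorphism is decidable for the closed ones. We decide homeomorphism for all of them. The problem is P-complete for deterministic parity automata and ExpTime-complete for non-deterministic Büchi automata. The same bounds hold if the homeomorphism has to be defined on the whole Cantor space. For this second problem we also prove that finite memory suffices: if some homeomorphism maps one regular language onto another, then a finite transducer defines one, and such a transducer can be synthesised. The results follow from a complete topological invariant that is computed from the loops of an automaton.

**Keywords:** infinite words, Cantor space, homeomorphism, transducers, synthesis.

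## 1. Introduction

Let $L\subseteq\Sigma^\omega$ and $L'\subseteq\Gamma^\omega$ be regular languages, equipped with the Cantor topology. There are two natural ways to ask whether they are topologically the same.

- The *homeomorphism problem* asks for a bijection $L\to L'$ that is continuous in both directions.
- The *ambient homeomorphism problem* asks for a homeomorphism $\Sigma^\omega\to\Gamma^\omega$ that maps $L$ onto $L'$.

The classical topological comparison of regular languages is by continuous reductions. Wagner [21] showed that it is decidable and that finite transducers suffice as reductions. The existence of a reduction is expressed by a game with a regular winning condition. Bijectivity is not a condition on a single play, so that method does not directly apply to homeomorphisms. Head [10, 11] solved the homeomorphism problem for closed languages. To our knowledge, both problems have remained open for general regular languages.

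### 1.1. Examples

Consider the words with finitely many $a$, first over $\{a,b\}$ and then over $\{a,b,c\}$. These two languages reduce continuously to each other. They are not homeomorphic, since only the first is countable.

The languages $a^*b^\omega$ and $\{a,c\}^*b^\omega$ are infinite and discrete, hence homeomorphic. No ambient homeomorphism relates them, since only the first has a countable closure.

Finally, $\{\#^\omega\}\cup\#^*b^\omega$ and $\{\#^\omega\}\cup\#^*ca^*b^\omega$ are both countable with exactly one non-isolated point. Only the second contains a sequence of isolated points with no convergent subsequence. So an invariant must record which points occur and also which of them can escape to infinity.

### 1.2. Contributions

We assign finitely many *types* to the points of a regular language. Two regular languages are homeomorphic exactly when they have the same number of points of each type and the same types escape in both (Section 4, Theorem 4.5). This holds more generally for regular languages whose words carry finitely many colours, which covers both problems at once.

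We deduce that both problems are P-complete for deterministic parity automata and ExpTime-complete for Büchi automata (Section 5, Theorem 5.1). The lower bounds hold for closed languages, so they also settle the complexity of Head's problem.

We then show that ambient homeomorphisms can always be defined by finite transducers, and synthesised (Theorem 5.3). This is the analogue of Wagner's theorem on finite-state reductions. It fails for homeomorphisms that are defined only on a non-closed language (Proposition 5.4).

### 1.3. Related work

Head's algorithm computes the invariant that Pierce [16] introduced for compact zero-dimensional spaces of finite type. Our types extend that invariant. Maillot [13] decides homeomorphism for open surfaces generated by finite automata, which involves comparing compact spaces with a distinguished closed subset. Neither result handles dense and co-dense sets, which arise from Büchi and parity conditions.

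Van Engelen [5, 6] classified the *homogeneous* zero-dimensional Borel spaces. Regular languages need not be homogeneous, and his classification is not algorithmic. We do not use it, but we use two methods from that tradition. The first half of Lemma 3.1 is the extension argument of Knaster and Reichbach [12]. Lemma 4.1 iterates it, as in the work of van Mill [14] and van Engelen.

The nested loops that we consider go back to Wagner and are close to the alternating cycle decomposition [2]. Our use of Hall's theorem follows the construction of bounded-distance bijections in non-amenable spaces [22]. The gadgets in our lower bounds adapt those for bisimilarity [1].

## 2. Coloured Languages, Automata and Transducers

We write $[u]$ for the set of infinite words with prefix $u$, and $\mathrm{Pref}(X)$ for the set of finite prefixes of words of $X$. The distance between distinct words is $2^{-n}$, where $n$ is the length of their longest common prefix. Alphabets are finite and are enlarged when needed. We refer to [15] for standard facts on regular languages.

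A *space* is a set $X\subseteq\Sigma^\omega$ with a map from $X$ to a finite set of colours. It is *regular* if every colour class is regular. **All homeomorphisms and embeddings must preserve colours.** The homeomorphism problem is the case of one colour. The ambient problem is the case $X=\Sigma^\omega$ with the two colours "in" and "out".

Finite sums are $X_1\oplus\dots\oplus X_k=1X_1\cup\dots\cup kX_k$. The sum of countably many copies of $X$ is $\omega X=0^*1X$.

### 2.1. Automata

An *automaton* is deterministic and possibly incomplete, and $q\cdot u$ is the state reached from $q$ on $u$. Each transition has an integer priority. Each priority has a *label*, which is a colour or $\bot$. The label of an infinite run is that of the largest priority seen infinitely often.

The space $X_q$ consists of the words whose run from $q$ exists and has a label other than $\bot$. That label is the colour of the word. A deterministic parity automaton is the case of one colour. Every regular space has an automaton, by the latest appearance record construction. We always delete the states with $X_q=\emptyset$, which takes polynomial time.

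A *loop* is a non-empty, strongly connected set of transitions. Its label is that of its largest priority.

### 2.2. Transducers

A *transducer* is a non-deterministic two-tape Büchi automaton. Each transition reads one letter on one tape, and an accepting run must read both tapes entirely. A function is *rational* if a transducer accepts its graph. We treat finite words by padding them with a fresh symbol.

Rational bijections are closed under inverse, composition and restriction to regular sets, and they map regular sets to regular sets [8].

### 2.3. The compact case

We prove the classification and its finite-state version together. The *compact case* is the case in which no loop has label $\bot$. Every $X_q$ is then compact.

We write $X\cong X'$ if $X$ and $X'$ are homeomorphic. **In the compact case, $\cong$ means that there is a rational homeomorphism.** The additional arguments that this requires are marked.

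## 3. Extending Homeomorphisms

Let $A$ be a non-empty closed subset of a space $X$. A *cover* of $(X,A)$ is a partition of $X\setminus A$ into non-empty clopen subsets $U_i$ of $X$, called *pieces*. Each piece has a *sort* in a fixed finite set, and we require the following.

- **(C1)** There are words $w_i\in\mathrm{Pref}(A)$ with $U_i\subseteq[w_i]$, and each word equals $w_i$ for only finitely many $i$.
- **(C2)** For each $u\in\mathrm{Pref}(A)$ and each sort, some piece of that sort lies in $[u]$.

Pieces are closed and miss $A$, so (C2) gives infinitely many such pieces.

A cover is *regular* if the following also hold. The set $A$ is regular. The pieces are the sets $X\cap[w]$, for $w$ in a prefix-free set $W$. The words of each sort form a regular set. Finally, deleting boundedly many last letters turns any $w\in W$ into a word of $\mathrm{Pref}(A)$.

**Lemma 3.1 (Matching).** *Take covers of $(X,A)$ and $(X',A')$ with the same sorts, and a homeomorphism $h:A\to A'$. There is a sort-preserving bijection $\pi$ between the pieces with the following property. Every map $X\to X'$ that extends $h$ and sends each piece into its image under $\pi$ is continuous at all points of $A$. The same holds for $h^{-1}$ and $\pi^{-1}$.*

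*Suppose moreover that both covers are regular, $h$ is rational, and $A$ is compact with finitely many isolated points. Then $\pi:W\to W'$ can be chosen rational.*

*Proof.* Call $\pi$ *close* if there are points $a_i\in A$ such that the diameters of $U_i\cup\{a_i\}$ and of $U'_{\pi(i)}\cup\{h(a_i)\}$ tend to $0$.

A close bijection has the required property. Suppose that points $x_k\in U_{i_k}$ tend to $a\in A$. Each index is repeated only finitely often, so $a_{i_k}$ tends to $a$. Hence the images of the $x_k$ tend to $h(a)$. The other direction is symmetric.

We build a close bijection by back and forth. At an odd step $n$, take the first unmatched piece $U_i$ and a point $a_i\in A\cap[w_i]$. By (C2), there is an unmatched piece of the same sort whose words share $n$ first letters with $h(a_i)$. Match the two. Even steps are symmetric. The result is close by (C1).

*The rational version.* We treat each sort separately. The set $A$ splits into its isolated points and a perfect part, and $h$ respects this splitting. These finitely many parts are separated by the prefixes of some fixed length. So we can distribute $W$ among them in a regular way, placing the finitely many short words arbitrarily, and likewise for $W'$. We may thus assume that $A$ is a single point or is perfect.

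If $A$ is a point, it is ultimately periodic. Then $W$ is the disjoint union of a finite set and of finitely many infinite sets $uv^*z$. Hence $W$ is in rational bijection with $0^*$, and so is $W'$. Any bijection $W\to W'$ is close in this case.

Now let $A$ be perfect. Call a regular set $V$ of finite words a *net* if it satisfies two conditions:

- deleting boundedly many last letters turns each of its words into a word of $\mathrm{Pref}(A)$;
- each word of $\mathrm{Pref}(A)$ has an extension in $V$.

The set $W$ is a net.

**Claim.** *Any two nets $V,V'$ admit a rational bijection that moves words by a bounded distance in the prefix tree.*

Send $v\in V$ to its longest prefix $p(v)$ in $\mathrm{Pref}(A)$. This map is at most $M$-to-one for some $M$. By regularity, each $p\in\mathrm{Pref}(A)$ has an extension $\varphi(p)\in V'$ by at most $c$ letters, and $\varphi$ is at most $(c+1)$-to-one. Since $A$ is regular and perfect, there is a $k$ such that every $p\in\mathrm{Pref}(A)$ has at least $M(c+1)$ extensions by exactly $k$ letters in $\mathrm{Pref}(A)$.

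Join $v$ to $\varphi(p')$ for all such extensions $p'$ of $p(v)$. Any $n$ words of $V$ then have at least $n$ neighbours. Hall's theorem for locally finite graphs gives an injection $V\to V'$ of bounded displacement. By symmetry and the Schröder–Bernstein construction, there is a bijection of bounded displacement.

Such a bijection is described by labelling each word with a suffix to remove and a suffix to add, taken from a finite set. Correctness of the labelling is expressible in monadic second-order logic on the tree. Every satisfiable formula of this logic has a regular model [19], and a regular labelling defines a rational bijection. This proves the claim.

Let $D$ be a countable, dense, regular subset of $A$. One is obtained by extending each $p\in\mathrm{Pref}(A)$ by an ultimately periodic word that depends only on the residual $p^{-1}A$. Like every countable regular language, $D$ is contained in a finite union of sets $\Sigma^*y_j^\omega$.

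Encode $x\in D$ by $u\$_j$, where $x=uy_j^\omega$ and $(|u|,j)$ is lexicographically minimal. The codes form a regular set. They form a net, because each word of $\mathrm{Pref}(A)$ is a prefix of infinitely many points of $D$. The claim therefore gives a rational bijection $\sigma:W\to D$ such that $w$ and $\sigma(w)$ agree on all but boundedly many last letters of $w$.

The set $h(D)$ is countable, regular and dense in $A'$, so the same argument gives $\sigma':W'\to h(D)$. The bijection $\pi=\sigma'^{-1}\circ h\circ\sigma$ is rational. It is close, with the points $\sigma(w)$ as witnesses. ∎

Let $\mathcal S$ be a finite family of spaces. The pair $(X,A)$ has *shape* $\mathcal S$ if it has a cover with sorts $\mathcal S$ in which every piece of sort $Z$ is homeomorphic to $Z$.

In the compact case we ask for more. The set $A$ has finitely many isolated points. After applying a rational homeomorphism that fixes $A$, the cover is regular and each piece $X\cap[w]$ of sort $Z$ equals $wZ$.

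The *cells* of $(X,A)$ are the non-empty sets $X\cap[w]$ such that $w\notin\mathrm{Pref}(A)$ while all proper prefixes of $w$ are in $\mathrm{Pref}(A)$. They partition $X\setminus A$ and satisfy (C1).

**Lemma 3.2 (Extension).** *In the compact case, assume below that $A$ is regular with finitely many isolated points and that $h$ is rational.*

1. *Let $X$ be regular. For each residual $R$ of $X$ such that some $wR$ is a cell, suppose that $R\cong Z_1\oplus\dots\oplus Z_k$ with all $Z_i\in\mathcal S$. Suppose that, for each $u\in\mathrm{Pref}(A)$, every member of $\mathcal S$ appears in the sum of some cell inside $[u]$. Then $(X,A)$ has shape $\mathcal S$.*
2. *If $(X,A)$ and $(X',A')$ have the same shape, every homeomorphism $h:A\to A'$ extends to a witness of $X\cong X'$.*
3. *If $(X,A)$ has shape $\mathcal S$, then $X\oplus Z\cong X$ for all $Z\in\mathcal S$.*

*Proof.* (1) Replace each cell $wR$ by $w(Z_1\oplus\dots\oplus Z_k)$. This replacement is a homeomorphism: it is continuous at the points of $A$, in both directions, because it keeps each cell inside its cylinder $[w]$. In the compact case it is rational, and the resulting cover is regular.

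(2) Match the pieces by Lemma 3.1, and map each piece homeomorphically onto its partner. In the compact case, use $wz\mapsto\pi(w)z$.

(3) Adding one piece does not change the shape. Apply (2). ∎

## 4. A Characterisation of Homeomorphism

We first compare the words whose runs stay in one loop. We then assemble the strongly connected components.

### 4.1. Strongly connected case

The *children* of a loop $\ell$ are the maximal loops that remain after deleting the transitions of largest priority from $\ell$. Distinct children share no state.

For a state $q$ of $\ell$, let $K(\ell,q)$ be the compact set of words whose run from $q$ stays in $\ell$. Let $Y(\ell,q)=K(\ell,q)\cap X_q$. We call $\ell$ *live* if this space is non-empty. By strong connectivity, $Y(\ell,q)$ is then dense in $K(\ell,q)$. Moreover, each of its non-empty open subsets contains a clopen copy $uY(\ell,r)$, for every state $r$ of $\ell$.

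A word of $K(\ell,q)$ is *generic* if its run sees the largest priority of $\ell$ infinitely often. The other words form a countable union of sets $uK(n,r)$, where $n$ is a child of $\ell$. Each of these sets is closed and nowhere dense in $K(\ell,q)$.

A live loop has a *kind* $\kappa(\ell)$:

- kind 1 if $\ell$ is a simple cycle, so that $Y(\ell,q)$ is a point;
- kind 2 if $\ell$ is not a simple cycle and contains no loop labelled $\bot$, so that $Y(\ell,q)$ is a Cantor set;
- kind 3 otherwise, so that $Y(\ell,q)$ is dense and co-dense in $K(\ell,q)$.

For live loops, possibly in different automata, write $\ell\preceq m$ if $Y(\ell,q)$ is homeomorphic to a closed subset of $Y(m,r)$. Write $\ell\lhd m$ if there is such an embedding with nowhere dense image, which in the compact case must also be rational.

Neither relation depends on $q$ or $r$. Clearly $\ell\preceq m$ implies $\kappa(\ell)\le\kappa(m)$, and $n\lhd\ell$ holds for every live child $n$ of $\ell$.

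**Lemma 4.1 (Uniqueness).** *Let $\ell,m$ be live loops with the same label and the same kind. Suppose that $n\lhd m$ for every live child $n$ of $\ell$, and $n\lhd\ell$ for every live child $n$ of $m$. Then $Y(\ell,q)\cong Y(m,r)$ for all $q,r$.*

*Proof.* Kind 1 is immediate, so assume that the kind is 2 or 3. We define one step of the homeomorphism for each pair $(q,r)$, and then iterate.

Put $Y=Y(\ell,q)$ and $Y'=Y(m,r)$. Let $P=K(n,q)$ if $q$ lies in a child $n$ of $\ell$, and $P=\emptyset$ otherwise. Define $P'$ in the same way from $m$ and $r$.

Choose a closed nowhere dense copy of $P'\cap Y'$ in a clopen subset of $Y$ that misses $P$. Let $A$ be the union of this copy and $P\cap Y$. Define $A'\subseteq Y'$ symmetrically. These sets are closed and nowhere dense, and there is a homeomorphism $h:A\to A'$.

If they are empty, take instead two ultimately periodic words of the same colour. A common colour exists: it is the label of $\ell$ if that is not $\bot$, and otherwise it comes from a live child of $\ell$.

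The cells of $(Y,A)$ and of $(Y',A')$ form covers with one sort. Match them by Lemma 3.1.

We want the defining words of the cells to lie outside $\mathrm{Pref}(P)$ and $\mathrm{Pref}(P')$, respectively. In kind 2 this already holds, since $P\subseteq A$ and $P'\subseteq A'$. In kind 3, a cell misses the closed set $P$, so it can be partitioned into sets $Y\cap[v]$ with $v\notin\mathrm{Pref}(P)$. We can make this partition infinite by splitting one part along the prefixes of a word of $K(\ell,q)\setminus Y$. Do this in both cells of each matched pair, and pair up the parts arbitrarily.

We now have a set $\Pi_{q,r}$ of pairs $(v,v')$ of non-empty words. The sets $vY(\ell,q\cdot v)$ partition $Y\setminus A$, and the sets $v'Y(m,r\cdot v')$ partition $Y'\setminus A'$. Neither the run on $v$ nor the run on $v'$ stays inside a child.

Define $f:Y\to Y'$ as follows. If $x\in A$, output $h(x)$ and stop. Otherwise write $x=vx_1$ with $(v,v')\in\Pi_{q,r}$, output $v'$, and continue with $x_1$ from the pair $(q\cdot v,r\cdot v')$.

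If the process never stops, neither the input run nor the output run eventually stays in a child. Both words are then generic, so they have the same label. Thus $f$ maps $Y$ into $Y'$ and preserves colours. The symmetric process computes its inverse.

After $k$ rounds, $f$ maps all words of $Y$ that begin with $v_1\cdots v_k$ into $[v'_1\cdots v'_k]$. This gives continuity where the process never stops. Lemma 3.1 gives continuity where it stops. The same holds for $f^{-1}$.

*Compact case.* The set $A$ is regular, and is a disjoint union of at most two sets, each a point or a Cantor set. The map $h$ is rational and the covers are regular. So each $\Pi_{q,r}$ can be chosen rational. A transducer for $f$ guesses the successive pairs $(v,v')$ while storing the current pair of states. It either continues forever or switches to the transducer for the current $h$. ∎

**Lemma 4.2 (Embedding).** *Let $\ell,m$ be live loops.*

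1. *We have $\ell\preceq m$ if and only if there is a live loop $m'$, equal to $m$ or a descendant of $m$, such that $m'$ has the label of $\ell$, $\kappa(\ell)\le\kappa(m')$, and $n\preceq m'$ for every live child $n$ of $\ell$.*
2. *If $\ell\preceq m$ and $\kappa(m)\ge2$, then $\ell\lhd m$.*
3. *If $\ell\preceq m\preceq\ell$, then $Y(\ell,q)\cong Y(m,r)$ for all $q,r$.*

*Proof.* We first show that $m\lhd m$ when $\kappa(m)\ge2$. Add to $m$ a self-loop on a fresh letter, with the largest priority of $m$. The resulting loop $m^+$ has the same label, kind and children as $m$. So $Y(m^+,r)\cong Y(m,r)$ by Lemma 4.1. Moreover, $Y(m,r)$ is closed and nowhere dense in $Y(m^+,r)$.

*Necessity in (1).* Choose $m'$ minimal among $m$ and its descendants such that $\ell\preceq m'$. Only the condition on labels needs proof.

Identify $Y(\ell,q)$ with a closed subset $F$ of $Y(m',r)$, and let $Z$ be its closure in $K(m',r)$. For a child $n$ of $m'$, each set $uK(n,s)\cap Z$ is nowhere dense in $Z$. Otherwise a non-empty open subset of $F$ would lie in $uY(n,s)$, giving $\ell\preceq n$. So the generic words of $m'$ are comeagre in $Z$, and those in $F$ are comeagre in $F$.

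If the label of $\ell$ is a colour, then $F$ is a Baire space in which the generic words of $\ell$ are comeagre. Some point is then generic for both loops, and the labels agree.

If the label of $\ell$ is $\bot$, then $F$ is meagre in itself, hence in $Z$. Some generic word of $m'$ then lies in $Z\setminus F$, and therefore outside $Y(m',r)$. So $m'$ has label $\bot$ as well.

*Sufficiency in (1), and (2).* We use induction on the size of $\ell$. If $\kappa(m')=1$, both $\ell$ and $m'$ define a single ultimately periodic word, with the same colour.

Otherwise, join disjoint copies of $\ell$ and $m'$ by two opposite transitions on a fresh letter. Give these two transitions, and the transitions of largest priority in $\ell$ and in $m'$, a new largest priority carrying the common label. The resulting loop $j$ has the label and kind of $m'$. Its children are those of $\ell$ and of $m'$.

By induction, $n\lhd m'$ for every live child $n$ of $\ell$. So Lemma 4.1 applies to $j$ and $m'$. Since $Y(\ell,q)$ is closed in $Y(j,q)$, we obtain a closed embedding that witnesses $\ell\preceq m$. It is rational in the compact case. Composing it with $m\lhd m$ proves (2).

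*Proof of (3).* The kinds are equal, and $\ell$ and $m$ embed in the same loops. So a loop $m'$ chosen minimal as above has both the label of $\ell$ and the label of $m$. Now apply (2) to the children, and then Lemma 4.1. ∎

The maximal loops of an automaton and their descendants are at most as numerous as its transitions. Their labels determine liveness and, with a test for simple cycles, the kinds. Hence Lemma 4.2(1) computes $\preceq$ on them in polynomial time.

### 4.2. General case

We process the strongly connected components of an automaton, successors first, and build a list of *types*. A type $t$ is given by a live maximal loop $\ell_t$ and one of its states $q_t$. Put $B_t=X_{q_t}$ and $Y_t=Y(\ell_t,q_t)$. The set $Y_t$ is closed in $B_t$.

A point $x$ of a space *has type $t$* if some homeomorphism from a clopen neighbourhood of $x$ onto a clopen subset of $B_t$ sends $x$ into $Y_t$. We write $\mathrm{Occ}(X)$ for the set of types of points of $X$.

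A type *escapes* in $X$ if some sequence of points of that type has no subsequence converging in $X$. We write $\mathrm{Esc}(X)$ for the set of these types.

The *profile* of $X$ consists of $\mathrm{Esc}(X)$ and of the number of points of each type, counted in $\mathbb N\cup\{\infty\}$. Homeomorphic spaces have the same profile. We use the notation
$$I_t=\mathrm{Occ}(B_t)\setminus\{t\},\qquad N_t=\mathrm{Esc}(B_t)\setminus\{t\},$$
$$\mathcal S(I,N)=\{B_s:s\in I\}\cup\{\omega B_s:s\in N\}.$$

We maintain three invariants, for all processed states $r$ and all types $t$ created so far.

- **(I1)** Every point of $X_r$ has exactly one type. The points of type $t$ in $B_t$ are those of $Y_t$.
- **(I2)** We have $X_r\cong Z_1\oplus\dots\oplus Z_k$, where each $Z_i$ is some $B_t$ or $\omega B_t$.
- **(I3)** We have $X_q\cong B_t$ for every state $q$ of $\ell_t$. The pair $(B_t,Y_t)$ has shape $\mathcal S(I_t,N_t)$.

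By (I1), $t$ escapes in $B_t$ exactly when $\kappa(\ell_t)=3$. In the compact case no type escapes, and no summand $\omega B_t$ will ever arise.

**Lemma 4.3 (Absorption).** *Assume (I1)–(I3).*

1. *We have $B_t\oplus Z\cong B_t$ for all $Z\in\mathcal S(I_t,N_t)$. This also holds for $Z=\omega B_t$ if $\kappa(\ell_t)=3$.*
2. *Each processed $X_r$ is $\cong$ a finite sum of members of $\mathcal S(\mathrm{Occ}(X_r),\mathrm{Esc}(X_r))$ in which every member appears.*
3. *Let $A$ be a non-empty closed nowhere dense subset of $Y_t$. In the compact case, assume that it is regular with finitely many isolated points. Then $(B_t,A)$ has shape $\mathcal S(\mathrm{Occ}(B_t),\mathrm{Esc}(B_t))$. In particular, $B_t\oplus B_t\cong B_t$ if $\kappa(\ell_t)\ge2$.*

*Proof.* (1) The first assertion is Lemma 3.2(3). In kind 3, split $B_t$ along the prefixes of a word of $K(\ell_t,q_t)\setminus Y_t$. This partitions $B_t$ into clopen residuals, infinitely many of which meet $Y_t$ and are copies of $B_t$. So $B_t$ has a summand $\omega B_t$, which absorbs a second one.

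(2) Start from the sum in (I2). Its summands belong to the stated family, and we add the missing members. Note that $\omega B_t\cong B_t\oplus\omega B_t$ and $\mathrm{Esc}(\omega B_t)=\mathrm{Occ}(B_t)$.

By (1), a summand $B_t$ supplies $B_s$ for $s\in I_t$, and $\omega B_s$ for $s\in\mathrm{Esc}(B_t)$. A summand $\omega B_t$ supplies $\omega B_s$ for $s\in I_t$, because
$$\omega B_t\cong\omega(B_t\oplus B_s)\cong\omega B_t\oplus\omega B_s.$$
This accounts for all members.

(3) The cells are copies of processed spaces $X_r$. They are clopen in $B_t$, so their occurring and escaping types are among those of $B_t$. The cells that meet $Y_t$ are copies of $B_t$. There is such a cell inside $[u]$ for every $u\in\mathrm{Pref}(A)$, since $A$ is nowhere dense in $Y_t$. Apply (2) and Lemma 3.2(1).

For the last assertion, let $A$ be a single ultimately periodic word and use Lemma 3.2(3). ∎

We now process a new component. Its *exits* are the states outside it that are reached from it in one transition. There are three cases.

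**No loop.** The component is a single state $q$, and $X_q$ is the finite sum of the spaces $X_{q\cdot a}$. The invariants are preserved.

**A loop that is not live.** For each state $q$ of the component, $X_q$ is the sum of the spaces $\omega X_r$ over the exits $r$. The invariants are again preserved. This case does not arise in the compact case.

**A live loop $\ell$.** Let $I$ be the union of the sets $\mathrm{Occ}(X_r)$ over the exits $r$. If $\kappa(\ell)\le2$, let $N$ be the union of the sets $\mathrm{Esc}(X_r)$. If $\kappa(\ell)=3$, let $N=I$. Fix a state $q$ of $\ell$ and put $A=Y(\ell,q)$. We establish two facts.

**(F1)** *The pair $(X_q,A)$ has shape $\mathcal S(I,N)$.*

The cells are copies of the spaces $X_r$ for the exits $r$. Every exit gives a cell inside $[u]$, for each $u\in\mathrm{Pref}(A)$. Lemmas 4.3(2) and 3.2(1) thus give a cover, which is the required one if $\kappa(\ell)\le2$.

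In kind 3 we must create more pieces of sort $\omega B_s$. For each $u\in\mathrm{Pref}(A)$, choose a word $z_u\in [u]\cap K(\ell,q)$ outside $A$. For each pair $(u,s)$ with $s\in I$, select the following pieces of sort $B_s$ inside $[u]$: one piece to be kept, and a sequence of pieces converging to $z_u$. There are countably many requests, each with infinitely many candidates, so all selected pieces can be taken distinct.

Since $z_u\notin X_q$, the union of such a sequence is clopen in $X_q$ and homeomorphic to $\omega B_s$. Merge it into one piece, and use $u$ as its word in (C1). This proves (F1).

**(F2)** *If $\kappa(\ell)\le2$, then $\mathrm{Esc}(X_q)=N$. If $\kappa(\ell)=3$, then $\mathrm{Esc}(X_q)=\mathrm{Occ}(X_q)$.*

In the first case $A$ is compact. By (C1), a sequence with no convergent subsequence must then have infinitely many terms in one cell. In the second case, $X_q$ contains a sequence of clopen copies of itself that converges to a word outside $X_q$.

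The next lemma detects whether $\ell$ contributes a new type.

**Lemma 4.4 (Patterns).** *For an existing type $t$, the following are equivalent.*

1. *Some point of $A$ has type $t$ in $X_q$.*
2. *One of these patterns holds:*
   - **(P1)** *$I=I_t$, $N=N_t$ and $\ell\preceq\ell_t\preceq\ell$;*
   - **(P2)** *$I=\mathrm{Occ}(B_t)$, $N=\mathrm{Esc}(B_t)$, $\ell\preceq\ell_t$ and $\kappa(\ell_t)\ge2$.*
3. *For every state $p$ of $\ell$, we have $X_p\cong B_t$ by a map that sends $Y(\ell,p)$ into $Y_t$.*

*Proof.* Clearly (3) implies (1).

Assume (2). Under (P1), Lemma 4.2(3) maps $Y(\ell,p)$ onto $Y_t$. Under (P2), Lemma 4.2(2) maps it onto a closed nowhere dense subset of $Y_t$. The two pairs have the same shape, by (F1) together with (I3) or Lemma 4.3(3). So Lemma 3.2(2) extends the map, which proves (3).

Assume (1). A small cylinder around the given point is a copy of $X_p$ for some state $p$ of $\ell$. So there is a homeomorphism $\varphi$ from $X_p$ onto a clopen subset of $B_t$ that meets $Y_t$. This subset contains a clopen copy of $B_t$. Hence $X_p$ and $B_t$ have the same occurring types and the same escaping types.

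The points of type $t$ in $X_p$ form the non-empty closed set $F=\varphi^{-1}(Y_t)$. Every neighbourhood of a point of $Y(\ell,p)$ contains a clopen copy of $X_p$, so it meets $F$. Therefore $Y(\ell,p)\subseteq F$. This gives $\ell\preceq\ell_t$ and $I\cup\{t\}=\mathrm{Occ}(B_t)$.

Suppose that $t\notin I$. Then $I=I_t$ and $F=Y(\ell,p)$. So $Y(\ell,p)$ is homeomorphic to a non-empty clopen subset of $Y_t$, which gives $\ell_t\preceq\ell$. By (F2), $N=\mathrm{Esc}(X_p)\cap I=N_t$. This is (P1).

Suppose that $t\in I$. Then $I=\mathrm{Occ}(B_t)$, and (F2) gives $N=\mathrm{Esc}(X_p)=\mathrm{Esc}(B_t)$. There are infinitely many points of type $t$, so $\kappa(\ell_t)\ge2$. This is (P2). ∎

If some existing type satisfies a pattern, Lemma 4.4(3) preserves the invariants and no type is created.

Otherwise we create a type $t$ with $\ell_t=\ell$. By (F1) and Lemmas 4.2(3) and 3.2(2), every state $p$ of $\ell$ satisfies $X_p\cong B_t$, by a map sending $Y(\ell,p)$ onto $Y_t$. These points have type $t$ and, by Lemma 4.4, no older type.

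No point of an earlier space $X_r$ has type $t$, since a point of $Y_t$ would then inherit its older type. It follows that $I_t=I$, and (F2) gives $N_t=N$. The invariants hold, and the construction is complete.

**Theorem 4.5 (Characterisation).** *Let $q,r$ be states of an automaton. The spaces $X_q$ and $X_r$ are homeomorphic if and only if they have the same profile. In the compact case, they are then related by a rational homeomorphism. The types and all profiles can be computed in polynomial time.*

*Proof.* Profiles are topological invariants. Conversely, suppose that both spaces have the same profile, with occurring types $O$ and escaping types $E$. By Lemma 4.3(2), after merging repeated summands $\omega B_t$, each of them is $\cong$ a space
$$X=\bigoplus_{t\in O}a_tB_t\ \oplus\ \bigoplus_{t\in E}\omega B_t ,\qquad 1\le a_t<\infty,$$
where $a_tB_t$ is the sum of $a_t$ copies of $B_t$. Only the coefficients $a_t$ can differ between the two spaces.

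There are infinitely many points of type $t\in O$ exactly when $t\in E$, or $\kappa(\ell_t)\ge2$, or $t\in I_s$ for some $s\in O$. In each of these cases $X\oplus B_t\cong X$, using Lemma 4.3 in the last two. So we may increase $a_t$ until it agrees on both sides. For any other type, $a_t$ is the number of points of that type, so it agrees already. Hence $X_q\cong X_r$.

It remains to compute the profiles.

- For a state in no loop, add the counts of the spaces $X_{q\cdot a}$ and take the union of their escaping types.
- For a loop that is not live, every type occurring at an exit has count $\infty$ and escapes.
- For a live loop, compute $I$ and $N$, and test (P1) and (P2) using Lemma 4.2(1). The profile is that of $B_t$, for the type $t$ found or created.

In $B_t$, the types of $I_t$ have count $\infty$. The type $t$ has count $1$ in kind 1 and $\infty$ otherwise. The escaping types are those of $N_t$, together with $t$ in kind 3.

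There is at most one type per component, and finite counts are at most $|\Sigma|^{n}$ for an automaton with $n$ states. So the computation takes polynomial time. ∎

## 5. Deciding and Synthesising Homeomorphisms

### 5.1. Complexity

**Theorem 5.1.** *The homeomorphism problem and the ambient homeomorphism problem are P-complete for deterministic parity automata, and ExpTime-complete for non-deterministic Büchi automata. Hardness holds for closed languages.*

Before proving the theorem, we encode finite sets as compact spaces. Let $|\Sigma|\ge4$ and put
$$F(Z_1,Z_2)=\{\#^\omega\}\cup\#^*(0\Sigma^\omega\cup1Z_1\cup2Z_2).$$
Call $\#^\omega$ the *apex* of this space. By Lemma 3.2, the space depends up to homeomorphism only on the set of homeomorphism classes of $Z_1$ and $Z_2$. It is also unchanged, up to homeomorphism, by adding a summand $\Sigma^\omega$.

The *objects* of level $0$ are two symbols $\alpha$ and $\beta$. Those of level $i+1$ are the sets $\{s_1,s_2\}$ of objects of level $i$, where $s_1=s_2$ is allowed. With $V=\{\#^\omega\}\cup\#^*0^\omega$, define
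$$Z(\alpha)=F(\{0^\omega\},\{0^\omega\}),\qquad Z(\beta)=F(V,V),$$
$$Z(\{s_1,s_2\})=F(Z(s_1),Z(s_2)).$$

**Lemma 5.2.** *For objects $s,s'$ of the same level, $Z(s)$ and $Z(s')$ are homeomorphic if and only if $s=s'$.*

*Proof.* The apexes of the nested copies of $F$ are exactly the points that are limits both of isolated points and of points with a perfect neighbourhood. The level of an apex is its Cantor–Bendixson rank in the set of apexes. So local homeomorphisms preserve apexes and their levels.

We show by induction that the neighbourhoods of an apex determine its object. At level $0$, only the apex of $Z(\beta)$ is a limit of non-isolated points that have countable neighbourhoods. At level $i+1$, the elements of the object are the objects of those apexes of level $i$ that occur arbitrarily near. Finally, $Z(s)$ has a unique apex of highest level. ∎

*Proof of Theorem 5.1.* For the upper bounds, apply Theorem 4.5 to the disjoint union of the two automata, after handling empty languages directly. For the ambient problem, first complete the automata and use the labels "in" and "out". Büchi automata are first converted into deterministic parity automata, in exponential time [17].

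*P-hardness.* We reduce from the evaluation of layered monotone circuits of fan-in two [9]. Write $\langle x,y\rangle=\{\{x\},\{x,y\}\}$. To each gate $g$ we assign two objects $g^0,g^1$ that are equal exactly when $g$ is true.

A true input gets $(\alpha,\alpha)$ and a false input gets $(\alpha,\beta)$. For $b\in\{0,1\}$, put
$$(x\wedge y)^b=\{\langle x^b,y^b\rangle\},\qquad (x\vee y)^b=\{\langle x^0,y^b\rangle,\langle x^1,y^{1-b}\rangle\}.$$
The required property follows by induction, since $\langle x,y\rangle$ determines $x$ and $y$.

The space $Z(g^b)$ is accepted by a deterministic automaton in which all infinite runs are accepting. It uses one gadget of constant size for each gate and bit. A run leaves a gadget by selecting one of the two inputs of the gate and a new bit. This automaton is computable in logarithmic space, and Lemma 5.2 concludes.

*ExpTime-hardness.* Take an alternating machine that runs in polynomial space [3]. We may assume that each non-final configuration has two successors and, by adding a clock, that all computations on the given input have the same length. Its configurations are words of a fixed polynomial length $m$, and they form a layered monotone circuit. Each letter of the $i$th successor is determined by $i$ and by three letters of the current configuration.

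For $b\in\{0,1\}$, a deterministic automaton $D_b$ reads a block of $m$ arbitrary letters and records the first control state that it sees, or a default one if there is none. It then runs the gadget for this control state and the current bit. On leaving the gadget with a successor index and a new bit, it reads the next block. For a final control state it runs the automaton for $Z(\alpha)$ or $Z(\beta)$, as for an input gate.

Let $L_b$ contain the words accepted by $D_b$. Let it also contain every word on which $D_b$ reaches a letter of a block that disagrees with the initial configuration, for the first block, or with the successor rule, for a later block. A Büchi automaton of polynomial size accepts $L_b$: it guesses the position of the disagreement and stores three letters.

Consider an error-free prefix after which the correct block is $c$ and the bit is $b$. The wrong blocks contribute a Cantor set to the residual. By induction from the final configurations, this residual is homeomorphic to $Z(c^b)\oplus\Sigma^\omega$, hence to $Z(c^b)$. So $L_0$ and $L_1$ are homeomorphic exactly when the machine accepts.

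*The ambient problem.* All these languages are compact. Add a fresh letter to the alphabet, so that they become nowhere dense. Their cells in the ambient space are then Cantor sets, and by Lemma 3.2 any homeomorphism between them extends to an ambient one. Thus both lower bounds carry over. ∎

### 5.2. Synthesis

**Theorem 5.3.** *If two compact regular spaces are homeomorphic, then one can compute a transducer that defines a homeomorphism between them. In particular, if some homeomorphism $\Sigma^\omega\to\Gamma^\omega$ maps a regular language $L$ onto a regular language $L'$, then a rational one does, and it can be synthesised.*

*Proof.* Take automata for the two spaces and keep only their accessible states. The space $X_q$ is dense in the set of words that have a run from $q$. So compactness of the two spaces excludes loops labelled $\bot$. We are in the compact case, and Theorem 4.5 provides a rational homeomorphism.

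To find one, enumerate all transducers. It is decidable whether a rational relation on infinite words is a function [7], and the same test applies to its inverse. The domain and the images of the colour classes are effectively regular. Continuity of a rational function is decidable [18, 4]. We can therefore recognise the colour-preserving continuous bijections, and these are homeomorphisms by compactness. ∎

Continuous rational functions are computable by Turing machines with infinite input [4]. So the synthesised homeomorphism and its inverse can both be evaluated on a stream of letters. The compactness assumption in the theorem cannot be dropped.

**Proposition 5.4.** *The languages $\{a,c\}^*b^\omega$ and $a^*b^\omega$ are homeomorphic, but there is no rational bijection between them.*

*Proof.* Both are infinite and discrete. Suppose that a transducer with $n$ states defines a bijection, and that it maps $ub^\omega$ to $a^kb^\omega$, with $u\in\{a,c\}^*$.

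The transitions that read letters of $u$ cut an accepting run into $|u|+1$ stretches. No stretch outputs more than $n$ letters $a$. Otherwise we could delete a cycle and obtain a second output for the same input. Hence $k\le n(|u|+1)$. For large $|u|$, this leaves fewer than $2^{|u|}$ possible images, which contradicts injectivity. ∎

## 6. Conclusion

We have classified regular languages of infinite words up to homeomorphism and up to ambient homeomorphism, and determined the complexity of both problems. In the ambient case, finite transducers always suffice.

Our proof gives no useful bound on the size of these transducers. For non-closed languages, it also leaves open whether one can decide the existence of a rational homeomorphism defined only on the language. Proposition 5.4 shows that such a procedure would have to take growth rates into account. A further direction is the classification of regular languages of infinite trees, where products of spaces appear alongside sums.

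## References

1. J. Balcázar, J. Gabarró, M. Sántha. Deciding bisimilarity is P-complete. *Formal Aspects of Computing* 4, 1992.
2. A. Casares, T. Colcombet, N. Fijalkow. Optimal transformations of games and automata using Muller conditions. *ICALP*, 2021.
3. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
4. V. Dave, E. Filiot, S. N. Krishna, N. Lhote. Synthesis of computable regular functions of infinite words. *Logical Methods in Computer Science* 18(2), 2022.
5. F. van Engelen. Homogeneous Borel sets of ambiguous class two. *Trans. Amer. Math. Soc.* 290, 1985.
6. F. van Engelen. *Homogeneous Zero-Dimensional Absolute Borel Sets.* CWI Tract 27, 1986.
7. F. Gire. Two decidability problems for infinite words. *Information Processing Letters* 22, 1986.
8. F. Gire, M. Nivat. Relations rationnelles infinitaires. *Calcolo* 21, 1984.
9. R. Greenlaw, H. J. Hoover, W. L. Ruzzo. *Limits to Parallel Computation.* Oxford University Press, 1995.
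10. T. Head. The adherences of languages as topological spaces. In *Automata on Infinite Words*, LNCS 192, 1985.
11. T. Head. The topological structure of adherences of regular languages. *RAIRO Theoretical Informatics and Applications* 20, 1986.
12. B. Knaster, M. Reichbach. Notion d'homogénéité et prolongements des homéomorphies. *Fund. Math.* 40, 1953.
13. S. Maillot. A class of open surfaces with algorithmically solvable homeomorphism problem. arXiv:1209.2818, 2012.
14. J. van Mill. Characterization of some zero-dimensional separable metric spaces. *Trans. Amer. Math. Soc.* 264, 1981.
15. D. Perrin, J.-É. Pin. *Infinite Words.* Elsevier, 2004.
16. R. S. Pierce. *Compact Zero-Dimensional Metric Spaces of Finite Type.* Mem. Amer. Math. Soc. 130, 1972.
17. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007.
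18. C. Prieur. How to decide continuity of rational functions on infinite words. *Theoretical Computer Science* 276, 2002.
19. M. O. Rabin. *Automata on Infinite Objects and Church's Problem.* Amer. Math. Soc., 1972.
20. T. Wilke, H. Yoo. Computing the Wadge degree, the Lifschitz degree, and the Rabin index of a regular language of infinite words in polynomial time. *TAPSOFT*, 1995.
21. K. Wagner. On ω-regular sets. *Information and Control* 43, 1979.
22. K. Whyte. Amenability, bilipschitz equivalence, and the von Neumann conjecture. *Duke Math. J.* 99, 1999.
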